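\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\wt}[1]{\overline{#1}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\fX}{\mathfrak X}
\newcommand{\s}{\mathbf s}
\newcommand{\jj}{\mathbf j}
\newcommand{\Wh}{\mathrm{Wh}_\psi}
\newcommand{\ind}{\operatorname{c-ind}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title[Local coefficients for supercuspidal inducing data]{Local coefficients and gamma factors for supercuspidal inducing data on covering groups}
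\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a tame $n$-fold Brylinski--Deligne cover of a split, almost simple, simply connected $p$-adic group, with $np$ prime to the order of the Weyl group. For every maximal parabolic subgroup, and every generic supercuspidal representation of its Levi subgroup given by Yu's construction, we compute the determinant of the local coefficients matrix. The depth is arbitrary. Up to an $n$-th root of unity, the determinant is a product of Langlands--Shahidi gamma factors and Plancherel measures of the linear group. We deduce the analogue of Shahidi's reducibility theorem, with the Whittaker dimensions of the constituents.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a split reductive group over a finite extension $F$ of $\mathbf Q_p$, and let $P=MN$ be a maximal parabolic subgroup. For a generic representation $\pi$ of $M$, uniqueness of Whittaker functionals turns the standard intertwining operator into a scalar, the local coefficient $C(s,\pi)$ of \cite{Sh81}. With the appropriate conventions on duals, Shahidi \cite[Theorem 3.5]{Sh90} proved that
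\begin{equation}\label{E:Sh}
C(s,\pi)=\prod_i\gamma(is,\pi,r_i,\psi).
\end{equation}
From this he determined the Plancherel measure $\mu(s,\pi)$ and the points of reducibility.

On an $n$-fold cover $\wt G$ uniqueness fails. For a genuine representation $\sigma$ of $\wt M$, the scalar $C(s,\pi)^{-1}$ is replaced by an endomorphism $\cT(s,\sigma)$ of the Whittaker space $\Wh(\sigma)$, the local coefficients matrix. With a Langlands--Shahidi theory for covers in view, Gao, Shahidi and Szpruch \cite{GSS} asked which arithmetic invariants of $\sigma$ this matrix carries. For unramified principal series they expressed its determinant through gamma factors and Plancherel measures. For $\mathrm{SL}_2$ and $n$ odd, their result reads
\begin{equation}\label{E:GSS}
\det\cT(s,\sigma)=\gamma(ns,\chi^n,\psi)^{-1}\,\mu(s,\sigma)^{-(n-1)/2}.
\end{equation}
They left general $\sigma$ open, noting that even the size of the matrix is then hard to find.

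The computations in \cite{GSS} start from explicit matrix entries, which come from \cite{KP,Mc,GoSz,Szp}. Whittaker dimensions are known for depth zero supercuspidal representations \cite{GW}, and have been studied through Hecke algebras in \cite{GGK,Zou}. Types for genuine principal series are treated in \cite{Wa}. For linear groups, types have been used to compute local coefficients by Krishnamurthy and Kutzko for $\mathrm{SL}_2$, and by Jo and Krishnamurthy \cite{JK} for pairs of general linear groups.

In this paper we extend \eqref{E:GSS} to supercuspidal inducing data of arbitrary depth, for all maximal parabolic subgroups and all root systems. No matrix entry is computed.

\subsection{Outline and main results}
Let $G$ be split, almost simple and simply connected, with Weyl group $W$. Let $\wt G$ be the $n$-fold cover attached in \cite{BD} to a quadratic form $Q$, where $n>1$ and $\mu_n\subset F^\times$. We assume
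\begin{equation}\label{E:hyp}
p\nmid n,\qquad \gcd(np,|W|)=1,\qquad \gcd(n,Q(\beta^\vee))=1\ \text{ for all coroots }\beta^\vee.
\end{equation}
In particular $n$ is odd. Let $\omega:M\to F^\times$ be the fundamental weight attached to $P$, and write $\pi_s=\pi\otimes|\omega|^s$. Fix a uniformizer $\varpi$. Let $\fX$ be the cyclic group of order $n$ formed by the characters $\eta\circ\omega$ with $\eta^n=1$ and $\eta(\varpi)=1$.

Let $\pi$ be a unitary supercuspidal representation of $M$. In \S\ref{S:cov} we carry out Yu's construction on $\wt M$ with the datum of $\pi$. This gives an irreducible genuine supercuspidal representation $\sigma$, which we call \emph{associated} with $\pi$. Twisting $\pi$ by $\fX$ does not change $\sigma$. Let $w=w_lw_{l,M}$ be the usual Weyl element. After such a twist, and an imaginary shift of $s$, we are in one of two cases:
\begin{enumerate}
\item[(I)] no $\pi\otimes\eta$ with $\eta\in\fX$ is an unramified twist of its $w$-conjugate;
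\item[(II)] $w$ normalizes $M$, and ${}^w\pi\simeq\pi$.
\end{enumerate}
For $\pi$ generic and $1\ne\eta\in\fX$, define the root number
\[
\varepsilon(\pi\otimes\eta)=\mu(0,\pi\otimes\eta)^{-1/2}\,C(0,\pi\otimes\eta).
\]

\begin{thm}\label{T:main}
Assume \eqref{E:hyp}. Let $\pi$ be a unitary $\psi$-generic supercuspidal representation of $M$ satisfying {\rm (I)} or {\rm (II)}, and let $\sigma$ be associated with $\pi$. Then $\dim\Wh(\sigma)=n$ and $\mu(s,\sigma)=\mu(ns,\pi)$. Moreover, there is $\zeta\in\mu_n$ such that
\begin{equation}\label{E:main}
\det\cT(s,\sigma)=\zeta\cdot C(ns,\pi)^{-1}\cdot\mu(ns,\pi)^{-(n-1)/2}\cdot\prod_{1\neq\eta\in\fX}\varepsilon(\pi\otimes\eta)^{-1}.
\end{equation}
In case {\rm (II)} one has $\zeta=1$, and the last product is a sign.
\end{thm}

By \eqref{E:Sh}, the right side of \eqref{E:main} is made of Langlands--Shahidi factors. For unramified principal series of $\mathrm{SL}_2$, the root numbers of $\eta$ and $\eta^{-1}$ cancel and we recover \eqref{E:GSS}.

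\begin{cor}\label{C:red}
Keep these assumptions, and let $s>0$ be real. Then $\mathrm{Ind}_{\wt P}^{\wt G}\sigma_s$ is reducible if and only if $\mathrm{Ind}_P^G\pi_{ns}$ is. This happens for at most one $s$, which is then $1/(2n)$ or $1/n$. At that point the Langlands quotient has Whittaker dimension $(n-1)/2$, and the kernel of the map onto it has Whittaker dimension $(n+1)/2$.
\end{cor}

The proof moves a type along a line in the building. In \S\ref{S:lcm} we write the action of a central translation as a product of wall-crossing operators. Each of them lives in a parahoric subgroup, over which the cover splits. In \S\ref{S:lead} we show that the leading coefficient of $\det\cT(s,\sigma)$ is a regularized determinant of this translation, hence a product over the walls. A period of the cover is $n$ periods of the linear group, and along it each wall is met once with each twist $\eta\in\fX$. This produces the product in \eqref{E:main}. In \S\ref{S:PG} we find the zeros and poles by an index computation.

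\subsection{Several remarks}
The families of types and the operators $\Theta$ are those of Adler, Fintzen, Mishra and Ohara \cite{AFMO1,AFMO2}. Viewing the Gelfand--Graev representation as a Hecke module follows \cite{ChS,GGK}. The determinant lines of \S\ref{S:lead} are a form of the infinite wedge construction of the tame symbol \cite{ADK}.

The theorem has the following limits. The root of unity $\zeta$ is not determined in case (I). We do not prove that Yu's construction exhausts the genuine supercuspidal representations of $\wt M$. Some condition on $n$ is needed, since by \cite{GSS} the formula takes other shapes for even covers of $\mathrm{SL}_2$. The condition $p\nmid|W|$ is used only to obtain the types of \S\ref{SS:types}. Types in all residual characteristics have recently been announced \cite{Nie}, but we have not checked that they have the properties we need. The conjectural uniform bound on Whittaker dimensions in \cite{GSS}, and the global theory, are not addressed.

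\section{Covering groups and types}\label{S:cov}

\subsection{Notation}
Let $q$ be the order of the residue field, so that $n\mid q-1$. Fix a pinning, a Borel subgroup $TU\subset P$, and the generic character $\psi$ of $U$. Let $\alpha$ be the simple root outside $M$, let $P^-=MN^-$ be the opposite of $P$, and let $\delta$ be the modulus of $P$. Haar measures on unipotent groups are those given by the pinning. Integrals over compact groups use the measure of mass one. We view $\mu_n$ inside $\C^\times$, and $\tilde g$ denotes a lift of $g$. The cover splits uniquely over unipotent subgroups and over pro-$p$ subgroups.

Let $A=\nu(F^\times)$ be the split center of $M$, with $\nu$ primitive and $\langle\alpha,\nu\rangle>0$. The integers $\langle\alpha,\nu\rangle$ and $\langle\omega,\nu\rangle$ divide the orders of the centers of $G$ and $M_{\rm der}$ respectively, so they are prime to $n$. We have
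\begin{equation}\label{E:comm}
[\nu(a),m]=(a,\omega(m))_n^{e}\quad(m\in M),\qquad e=Q(\alpha^\vee)\langle\alpha,\nu\rangle .
\end{equation}
Let $E\subset A$ be the group of roots of unity whose order involves only primes dividing $n$. Restriction identifies $\fX$ with $\mathrm{Hom}(E,\mu_n)$.

\begin{lm}\label{L:split}
The cover splits over every parahoric subgroup of $G$.
\end{lm}
\begin{proof}
Let $\ell\mid n$ be prime. The index of an Iwahori subgroup in a parahoric subgroup is congruent modulo $\ell$ to the order of a subgroup of $W$. So a Sylow $\ell$-subgroup of the parahoric is conjugate into $T(O_F)$. The cover splits over $T(O_F)$, since the tame symbol is trivial on units. Finally, restriction to the Sylow subgroups is injective on $H^2(-,\mu_n)$.
\end{proof}

\subsection{Types}\label{SS:types}
Since $p\nmid|W|$, the Bernstein component of $(M,\pi)$ has a Kim--Yu type \cite{Yu,KY,Fi}. We use the following description, taken from \cite[\S7]{KY}, \cite[\S3]{AFMO1} and \cite[\S4]{AFMO2}.

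There are a compact open subgroup $K_M\subset M$ with an irreducible representation $(\rho,V)$, and a line $\{x_t\}_{t\in\R}$ in the building of $M$, in the direction of $A$, which $K_M$ fixes. There are also a subgroup $\cN\subset N_G(M)$ containing $AK_M$, normalizing $(K_M,\rho)$ and preserving the line, and a discrete $\cN$-stable set of \emph{walls} $h\in\R$. Write $G_h$ for the parahoric subgroup fixing $x_h$. The following hold.
\begin{enumerate}
\item[(T1)] The intertwining set of $\rho$ in $M$ is $\cN\cap M=K_M\langle g_*\rangle$, where $|\omega(g_*)|<1$ and $g_*x_t=x_{t+1}$. We have $\pi=\ind_{\cN\cap M}^M\tilde\rho$ for an extension $\tilde\rho$ of $\rho$. If $\pi$ is an unramified twist of ${}^w\pi$, then $\cN/K_M$ acts faithfully on the line as an infinite dihedral group, and we count the fixed points of its reflections among the walls. Otherwise $\cN\subset M$.
\item[(T2)] For $t$ not a wall there is a compact open subgroup $K_t=N_tK_MN_t^-$, which is locally constant in $t$, equivariant under $\cN$, and contained in $G_h$ for the two adjacent walls $h$. As $t$ increases, $N_t$ decreases from $N$ to $1$, and $N_t^-$ increases from $1$ to $N^-$. The representation $\rho$ extends to a representation $\rho_t$ of $K_t$ trivial on $N_t$ and $N_t^-$, and $(K_t,\rho_t)$ is a $G$-cover of $(K_M,\rho)$ in the sense of \cite{BK}.
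\item[(T3)] The Hecke algebra of $\rho_t$ has a basis indexed by $\cN/K_M$, the element attached to $g$ being supported on $K_tgK_t$.
\item[(T4)] We have $K_M=K^0K^+$ with $K^+$ normal and pro-$p$. Here $K^0$ is the maximal compact subgroup of the stabilizer of a vertex in the reduced building of a twisted Levi subgroup $M^0\subset M$, whose split center is $A$.
\end{enumerate}
For $\eta\in\fX$, we may twist the depth zero part of the datum by $\eta$. So the same statements hold for $\pi\otimes\eta$ and $\rho\otimes\eta$, with the same $K_t$ and $g_*$. Only $\cN$ may change.

The valuation of $\omega(g_*)$ divides $\langle\omega,\nu\rangle$. Hence it is prime to $n$, and $\nu(\varpi)\in g_*^fK_M$ for a positive integer $f$ prime to $n$.

\begin{lm}\label{L:K}
\begin{enumerate}
\item[(i)] Every homomorphism $K_M\to\mu_n$ is the restriction of an element of $\fX$.
\item[(ii)] If $k\in K_M$ and $\operatorname{tr}\rho(k)\neq0$, then $k=ck'$ with $c\in E$ and $k'$ of pro-order prime to $n$.
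\end{enumerate}
\end{lm}
\begin{proof}
(i) It suffices to show that a homomorphism $\xi:K_M\to\mu_n$ trivial on $E$ is trivial. It kills $K^+$. On the parahoric subgroup of $K^0$ it factors through the finite reductive quotient. That quotient is generated by its $p$-elements and $\mathsf S(\mathbf F_q)$, where $\mathsf S$ is an elliptic maximal torus.

The split part of $\mathsf S$ is the reduction $\mathsf A$ of $A$. So $[\mathsf S(\mathbf F_q):\mathsf A(\mathbf F_q)]=\det(q-\phi)$, where $\phi$ is a lattice automorphism without fixed vectors. The order of $\phi$ divides $|W|$, because $\mathsf S$ lifts to a torus of the split group $G$. For a prime $\ell\mid n$ we get $\det(q-\phi)\equiv\det(1-\phi)\not\equiv0\pmod\ell$. Thus $\xi$ is trivial on the parahoric subgroup.

The quotient of $K^0$ by its parahoric subgroup embeds in the torsion of the inertia coinvariants of $\pi_1(M^0)$. The group $\pi_1(M^0)$ is torsion free, and inertia acts on it through a subquotient of $W$. So this torsion is killed by $|W|$.

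(ii) Suppose that for some $\ell\mid n$ the $\ell$-part $k_\ell$ of $k$ is not in $E$. As in Lemma \ref{L:split}, $k_\ell$ is $M$-conjugate into $T$. Since $\ell\nmid|W|$, its centralizer is the Levi subgroup of a proper parabolic subgroup of $M$. Let $U'$ be the unipotent radical of the latter. Then $k$ normalizes $K_M\cap U'$. By coprime action, $k_\ell$ has no nontrivial fixed point on the finite quotients of this pro-$p$ group, and so neither has $k$. Hence all elements of $k(K_M\cap U')$ are conjugate to $k$. By cuspidality $\rho$ has no vector fixed by $K_M\cap U'$. Averaging over this group gives $\operatorname{tr}\rho(k)=0$.
\end{proof}

\subsection{The associated representation}
Fix a splitting $\s$ over $K_M$. By Lemma \ref{L:K}(i) the splittings form a torsor under $\fX$. Conjugation by $\tilde g_*$ multiplies $\s$ by some $\eta_*\in\fX$. Evaluating on $E$ with \eqref{E:comm} shows that $\eta_*$ generates $\fX$. Hence $\s$ extends to $\cN_n=K_M\langle g_*^n\rangle$. As $f$ is prime to $n$, exactly one extension satisfies
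\begin{equation}\label{E:s}
\s(z^n)=\tilde z^{\,n}\qquad(z\in A).
\end{equation}
Through $\s$ we regard $\tilde\rho$ as a genuine representation of $\wt{\cN_n}$, and we put
\[
\sigma=\ind_{\wt{\cN_n}}^{\wt M}\tilde\rho .
\]
Changing $\s$, or twisting $\pi$ by $\fX$, amounts to conjugating by a power of $\tilde g_*$. So it does not change $\sigma$.

\begin{prop}
The representation $\sigma$ is irreducible and supercuspidal.
\end{prop}
\begin{proof}
Let $\tilde g\in\wt M$ intertwine the inducing representation. On $K_M\cap gK_Mg^{-1}$, the splitting $\s$ and its conjugate differ by a character $\xi$ with $\xi^n=1$. Thus $\rho$ and ${}^g\rho\otimes\xi$ have a common constituent on this group. As $E$ is central, $\xi|_E=1$. By Lemma \ref{L:K}(ii), $\xi$ is trivial on the support of $\operatorname{tr}\rho$, so $g$ intertwines $\rho$. Hence $g\in K_M\langle g_*\rangle$, and $\xi|_E=1$ forces $g\in\cN_n$. The usual intertwining criterion now applies.
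\end{proof}

For each wall $h$ choose a splitting $\s_h$ over $G_h$, in such a way that $\s_{h+1}$ is the conjugate of $\s_h$ by $\tilde g_*$. Write $\s_h=\eta_h\s$ on $K_M$. Then
\begin{equation}\label{E:eta}
\eta_h\in\fX,\qquad \eta_{h+1}=\eta_h\eta_* .
\end{equation}
The genuine representation $\rho$ of $\wt K_M$ extends to $\wt K_t$, trivially on $N_t$ and $N_t^-$. For $t$ adjacent to $h$, its pullback by $\s_h$ is $\rho_t\otimes\eta_h$.

\section{Local coefficients matrix}\label{S:lcm}

We treat $n+1$ \emph{settings} together. One is the cover, with $d=n$. The others are the linear group with $\tilde\rho\otimes\eta$ in place of $\tilde\rho$, for $\eta\in\fX$, with $d=1$. We use the same letters in all of them and omit the bars. On the cover, $g_*^n$ stands for $\s(g_*^n)$ and $w$ for its standard lift.

\subsection{Whittaker coinvariants}
A compactly induced representation $\ind_K^G\rho$ is spanned by symbols $[g,v]$, subject to $[gk,v]=[g,\rho(k)v]$. A subscript $\psi$ denotes $\psi$-coinvariants under $U$, or under $U\cap M$. We have
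\begin{equation}\label{E:dec}
(\ind_K^G\rho)_\psi=\bigoplus_{g\in U\backslash G/K}V(g),
\end{equation}
where $v\mapsto[g,v]$ identifies $V(g)$ with the twisted coinvariants of $V$ under $K\cap g^{-1}Ug$. This group is pro-$p$. So $V(g)$ \emph{is the same space in all settings}.

Let $\cP_M=\ind_{K_M}^M\rho$ and $\cW_M=(\cP_M)_\psi$. They are modules over $L=\C[y^{\pm1}]$, by
\[
y[m,v]=[mg_*^d,\tilde\rho(g_*)^{-d}v].
\]
Specializing at $y=|\omega(g_*)|^{ds}$ gives $\sigma_s$, or $(\pi\otimes\eta)_s$. The element $z=\nu(\varpi)^d$ is central and acts on $\cP_M$ as a constant multiple of $y^f$.

In the linear setting, $\cW_M$ is graded by the valuation of $\omega$, and $y$ is bijective and homogeneous of positive degree. So $\cW_M$ is free over $L$, of rank $\dim\Wh(\pi)=1$. Therefore the nonzero summands of $\cW_M$ are lines, indexed by elements $m_j=m_0g_*^j$ with $j\in\Z$. In every setting, then, $\cW_M$ has a basis
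\[
e_j=[m_j,v_j],\qquad v_j=\tilde\rho(g_*)^{-j}v_0,\qquad ye_j=e_{j+d}.
\]
On the cover we lift the $m_j$ so that $m_{j+n}=m_jg_*^n$. In particular $\dim\Wh(\sigma)=n$.

\subsection{The matrix}
Write $i_P$ for normalized induction, and let $N'=wN^-w^{-1}$. For any smooth representation $\tau$ of $M$, the Jacquet integrals
\[
\jj(\varphi)=\int_{N'}\varphi(w^{-1}u)\psi^{-1}(u)\,du,\qquad
\jj^-(\varphi)=\int_N\varphi(u)\psi^{-1}(u)\,du
\]
give isomorphisms $(i_P\tau)_\psi\simeq\tau_\psi$ and $(i_{P^-}\tau)_\psi\simeq\tau_\psi$; see \cite{CS} and \cite[\S3.2]{GSS}.

Take $\tau=\cP_M\otimes_L\C(y)$. The standard intertwining operator $J:i_P\tau\to i_{P^-}\tau$ is defined over $\C(y)$ and is bijective \cite{Li}. Its composite with the operator in the opposite direction is $\mu^{-1}$. Define $\cM(y)\in\mathrm{GL}_d(\C(y))$, acting on $\cW_M\otimes_L\C(y)$, by
\[
\jj^-\circ J=\cM(y)\circ\jj .
\]
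We write $\wt\cM$ on the cover and $\cM_\eta$ in the linear settings. At $y=|\omega(g_*)|^{ds}$, the transpose of $\wt\cM$ is $\cT(s,\sigma)$, and $\cM_\eta$ is $C(s,\pi\otimes\eta)^{-1}$. To be exact, the conventions of \cite{GSS} differ from these by the action of the element $\prod_{\beta}\beta^\vee(-1)\in A$, with $\beta$ running over the roots in $N$. It acts by one and the same sign on $\sigma$ and on all $\pi\otimes\eta$. This affects both sides of \eqref{E:main} equally, and we ignore it.

We shall use one consequence of the geometric lemma. The Jacquet modules along $N^-$ of $i_P\tau$ and of $i_{P^-}\tau$ each have $\tau$ as one piece. In the first it is the submodule coming from the big cell. In the second it is the quotient given by evaluation at $1$. The remaining piece is zero or ${}^w\tau$, so $z$ acts on it as a constant multiple of $y^{-f}$.

\subsection{Crossing walls}
Put $\cP_t=\ind_{K_t}^G\rho_t$ and $\cW_t=(\cP_t)_\psi$. Define $G$-maps $\Theta_{t'|t}:\cP_t\to\cP_{t'}$ by
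\[
\Theta_{t'|t}[g,v]=\int_{N_t}[gu,v]\,du\quad(t<t'),\qquad
\Theta_{t'|t}[g,v]=\int_{N_t^-}[gu,v]\,du\quad(t>t').
\]
They compose transitively as long as $t$ moves in one direction. Define the shift $S:\cP_{t+d}\to\cP_t$ by
\[
S[g,v]=\delta(g_*)^{-d/2}\,[gg_*^d,\tilde\rho(g_*)^{-d}v].
\]
It commutes with the maps $\Theta$.

Let $\varphi_v\in i_P\cP_M$ be supported on $PN_t^-$ and equal to $\vol(N_t^-)^{-1}[1,v]$ on $N_t^-$. Let $\varphi^-_v\in i_{P^-}\cP_M$ be supported on $P^-N_t$ and equal to $\vol(N_t)^{-1}[1,v]$ on $N_t$. Sending $[1,v]$ to these functions defines $G$-maps
\[
\Phi_t:\cP_t\to i_P\cP_M,\qquad \Phi_t^-:\cP_t\to i_{P^-}\cP_M .
\]
For $t<t'$, the definitions give
\begin{equation}\label{E:Phi}
\Phi^-_{t'}\Theta_{t'|t}=\Phi_t^-,\qquad \Phi_t\Theta_{t|t'}=\Phi_{t'},\qquad
\Phi_t^-S=y\,\Phi^-_{t+d},\qquad \Phi_tS=\delta(g_*)^{-d}y\,\Phi_{t+d}.
\end{equation}

\begin{lm}\label{L:iso}
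In every setting, the maps $\Theta_{t'|t}$, $\Phi_t$ and $\Phi_t^-$ are isomorphisms.
\end{lm}
\begin{proof}
In a linear setting, the cover property and (T3) say that $\Theta_{t\pm j|t}$ is invertible for some $j>0$, and hence for all multiples of $j$. Each $\Theta_{t'|t}$ is the first factor of one such map and the last factor of another. So it is bijective.

If a single wall $h$ separates $t$ and $t'$, then $\Theta_{t'|t}$ is compactly induced from a map of representations of $G_h$. On the cover, $\s_h$ identifies that map with the one in the linear setting $\eta_h$. So it is bijective on the cover too.

Now view $\cP_t$ as a space of compactly supported functions on $G$. Up to scalars, $\Phi_t^-$ is integration along $N^-$, and $\Theta_{t'|t}$ for $t'>t$ is averaging over $N_{t'}^-$. So a vector killed by $\Phi_t^-$ is killed by $\Theta_{t'|t}$ for large $t'$, and is zero. The images of the $\Phi^-_{t'}$ exhaust $i_{P^-}\cP_M$ as $t'\to\infty$, and they all coincide by \eqref{E:Phi}. The argument for $\Phi_t$ is symmetric.
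\end{proof}

By \eqref{E:Phi}, the automorphisms
\begin{equation}\label{E:Y}
Y=S\,\Theta_{t+d|t},\qquad Y'=\delta(g_*)^{d}\,S\,\Theta_{t|t+d}^{-1}
\end{equation}
of $\cP_t$ correspond to $y$ under $\Phi_t^-$ and $\Phi_t$ respectively. We also obtain two isomorphisms
\[
\Lambda_t=\jj^-\Phi_t^-,\qquad \Lambda'_t=\jj\,\Phi_t
\]
from $\cW_t$ onto $\cW_M$.

\section{The leading term of the determinant}\label{S:lead}

\subsection{The two ends of $\cW_t$}
Let $\widehat\cW=\cW_M\otimes_L\C((y))$, and let $\widehat\cW_{\geq R}$ be the closed span of the $e_j$ with $j\geq R$. Consider the following elements of $\cW_t$:
\[
a_j=\delta(m_j)^{-1/2}[m_j,v_j],\qquad b_j=\vol(N_t)\,\delta(m_j)^{1/2}[wm_j,v_j].
\]
The shift $S$ sends $a_j$ to $a_{j+d}$ and $b_j$ to $b_{j+d}$.

\begin{lm}\label{L:ends}
\begin{enumerate}
\item[(i)] $\Lambda_ta_j=e_j$ for $j\gg0$.
\item[(ii)] $\Lambda'_tb_j=\vol(N_t)e_j$ for $j\ll0$.
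\item[(iii)] $\Lambda_tb_j-\cM e_j$ tends to $0$ in $\widehat\cW$ as $j\to-\infty$.
\end{enumerate}
\end{lm}
\begin{proof}
Let $m\in M$. If $\psi$ is trivial on $mN_tm^{-1}$, a change of variable gives $\jj^-(m\varphi_v^-)=\delta(m)^{1/2}[m,v]$. If $\psi$ is trivial on $wmN_t^-m^{-1}w^{-1}$, it gives $\jj(wm\varphi_v)=\delta(m)^{-1/2}[m,v]$. This proves (i) and (ii).

For (iii), note that $(J\varphi_v)(1)=[1,v]$. So $\varphi'_v=\vol(N_t)\varphi_v^--J\varphi_v$ vanishes at $1$. For $j\ll0$, the definition of $\cM$ and the formula above give
\[
\Lambda_tb_j-\cM e_j=\delta(m_j)^{1/2}\,\jj^-(wm_j\varphi'_{v_j}).
\]
Call this vector $r_j$. The map $[m,v]\mapsto m\varphi'_v$ is $M$-equivariant on $\cP_M$. Hence $m_{j-df}\varphi'_{v_{j-df}}$ is a constant multiple of $z^{-1}m_j\varphi'_{v_j}$.

If a vector $\varphi$ has image zero in the Jacquet module along $N^-$, then $\jj^-(wz^{-i}\varphi)=0$ for large $i$. The image of $\varphi'_v$ lies in the piece on which $z^{-1}$ acts as a multiple of $y^f$. So in each residue class of $j$ modulo $df$, we have $r_{j-df}\in\C\,y^fr_j$ for $j\ll0$. This proves (iii).
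\end{proof}

\subsection{Determinant lines}
Let $t$ vary in a bounded set. Take $R$ large, and then $R'$ large compared with $R$. Put
\[
\cW_t(R,R')=\cW_t\big/\langle a_j\ (j\geq R),\ b_j\ (j\leq-R')\rangle .
\]
By Lemma \ref{L:ends}, $\Lambda_t$ identifies this space with
\begin{equation}\label{E:F}
\widehat\cW\big/\big(\widehat\cW_{\geq R}+\langle\cM e_j:j\leq-R'\rangle\big).
\end{equation}
Since $\cM$ is invertible over $\C((y))$, the space is finite dimensional and the vectors divided out are linearly independent.

The summands $V(m_j)$ and $V(wm_j)$ in \eqref{E:dec} are quotients of the line $\C e_j$. So they are spanned by $a_j$ and $b_j$. Hence $\cW_t(R,R')$ is the direct sum of the remaining summands.

Let $\cL_t$ be the top exterior power of $\cW_t(R,R')$. We identify the lines for different cutoffs by $\Omega\mapsto\Omega\wedge a_R$ and $\Omega\mapsto b_{-R'}\wedge\Omega$. For $t<t'$ we have $\Lambda_{t'}\Theta_{t'|t}=\Lambda_t$. Thus $\Theta_{t'|t}$ sends $a_j$ to $a_j$ for $j\geq R$. For $j\le -R'$ it sends $b_j$ to $b_j$, modulo the span of those $a_j$. So it induces an isomorphism $\cL_t\to\cL_{t'}$. Likewise $S$ induces $\cL_{t+d}\to\cL_t$. Therefore $Y$ acts on $\cL_t$ by a scalar $c$.

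\begin{lm}\label{L:tame}
Write $\det\cM=\gamma\,y^a(1+O(y))$. Then $c=\gamma$ and $\dim\cW_t(R,R')=R+R'-1-a$.
\end{lm}
\begin{proof}
We work in the model \eqref{E:F}, where $a_j=e_j$, $b_j=\cM e_j$ and $Y=y$. Take $R$ and $R'-1$ divisible by $d$. The scalar $c$ is defined by
\[
b_{1-R'}\wedge\dots\wedge b_{d-R'}\wedge y\Omega=c\cdot\Omega\wedge a_R\wedge\dots\wedge a_{R+d-1},
\]
an identity for the cutoffs $(R+d,R')$. This makes sense for any $\cM\in\mathrm{GL}_d(\C((y)))$.

Multiply $\cM$ on the right by $\cM_-\in\mathrm{GL}_d(\C[y^{-1}])$. The spaces are unchanged, and the wedge of the $b_j$ is multiplied by the constant $\det\cM_-$. Next multiply $\cM$ on the left by $\cM_+\in\mathrm{GL}_d(\C[[y]])$, and transport everything by $\cM_+^{-1}$. The spaces are again unchanged, and the wedge of the $a_j$ is divided by $\det\cM_+(0)$. In both cases $c$ and $\gamma$ change by the same factor.

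By the Birkhoff decomposition we may therefore assume that $\cM$ is diagonal, with powers of $y$ as entries. The dimension formula is then clear. The two sides of the displayed identity involve the same vectors $e_j$, in orders that differ by a permutation of sign $(-1)^{(d-1)\dim\cW_t(R,R')}$. As $d$ is odd, $c=1$.
\end{proof}

\subsection{Comparison with the linear group}
Consider the spaces $\cW_t$ of two settings. Call an isomorphism between them \emph{admissible} if on each summand $V(g)$ it is the identity times an element of $\mu_n$. This does not depend on the representative $g$ or on its lift. Admissible isomorphisms preserve the $a_j$ and $b_j$ up to $\mu_n$. So they identify the lines $\cL_t$ of all settings, canonically up to $\mu_n$.

\begin{lm}\label{L:wall}
Let $h$ be the only wall between $t$ and $t'$. At $t$ and at $t'$ there are admissible isomorphisms from the linear setting $\eta_h$ to the cover, which commute with all maps induced from $G_h$. In particular they commute with $\Theta_{t'|t}$.
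\end{lm}
\begin{proof}
Choose representatives $g$ of $U\backslash G/G_h$, and lifts $\tilde g$. Send $[gk,v]$ to $[\tilde g\,\s_h(k),v]$ for $k\in G_h$. This is well defined on coinvariants, because the pro-$p$ group $G_h\cap g^{-1}Ug$ has only one splitting. The stated properties are clear from the formula.
\end{proof}

\begin{thm}\label{T:lead}
Let $\bar\gamma y^{\bar a}$ and $\gamma_\eta y^{a_\eta}$ be the lowest terms of $\det\wt\cM$ and $\cM_\eta$. Then $\bar a=a_\eta$ for every $\eta$, and
\[
\bar\gamma\in\mu_n\cdot\prod_{\eta\in\fX}\gamma_\eta .
\]
\end{thm}
\begin{proof}
The dimension of $\cW_t(R,R')$ is the same in all settings. So the exponents agree, by Lemma \ref{L:tame}.

For the coefficients we work modulo $\mu_n$. Up to admissible isomorphisms, the linear shift $S$ is independent of $\eta$, and the shift on the cover is its $n$-th power. Choose bases of the lines $\cL_t$ that are locally constant in $t$ and compatible with the linear shift. Let $D_h(\eta)\in\C^\times/\mu_n$ be the scalar given by crossing the wall $h$ upwards in the linear setting $\eta$. Since $S$ commutes with $\Theta$, we have $D_{h+1}(\eta)=D_h(\eta)$. By \eqref{E:Y} and Lemma \ref{L:tame},
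\[
\gamma_\eta=\prod_{t<h<t+1}D_h(\eta).
\]
On the cover, the wall $h$ contributes $D_h(\eta_h)$, by Lemma \ref{L:wall}. Using \eqref{E:eta} we obtain
\[
\bar\gamma=\prod_{t<h<t+n}D_h(\eta_h)=\prod_{t<h<t+1}\ \prod_{j=0}^{n-1}D_h(\eta_h\eta_*^j)=\prod_{\eta\in\fX}\gamma_\eta ,
\]
because $\eta_*$ generates $\fX$.
\end{proof}

\section{Plancherel measure and gamma factors}\label{S:PG}

It remains to find the zeros and poles of $\det\wt\cM$. We write $\doteq$ for equality up to a factor in $\C^\times y^{\Z}$.

\begin{lm}\label{L:rec}
Let $B:i_P\tau\to i_{P^-}\tau$ be a $G$-map such that $By=\kappa yB$ for some $\kappa\in\C^\times$, and $(B\varphi_v)(1)=[1,v]$ for all $v$. Then $\kappa=1$ and $B=J$.
\end{lm}
\begin{proof}
The map $\varphi\mapsto(B\varphi)(1)$ factors through the Jacquet module along $N^-$. On the submodule $\tau$ coming from the big cell, it is an $M$-endomorphism fixing the vectors $[1,v]$. These generate $\cP_M$, so it is the identity on $\cP_M$. As $\cP_M$ is stable under $y$, we get $\kappa=1$. Now $\varphi\mapsto((B-J)\varphi)(1)$ factors through the other piece of the Jacquet module. There $z$ acts by a different scalar than on $\tau$. So this map vanishes, and $B=J$ by Frobenius reciprocity.
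\end{proof}

\subsection{Settings without active walls}
Call a wall $h$ \emph{active} if $\mathrm{Ind}_{K_t}^{G_h}\rho_t$ is reducible, for $t$ adjacent to $h$. By (T3), in a linear setting this happens exactly when $h$ is the fixed point of a reflection in $\cN$. The endomorphism algebra then has dimension two. On the cover, $h$ is active if and only if it is active in the linear setting $\eta_h$.

For the natural inner products, $\Theta_{t|t'}$ is a positive multiple of the adjoint of $\Theta_{t'|t}$. So if no active wall separates $t$ and $t'$, these two maps are inverse to each other up to a positive scalar.

Suppose that $\pi\otimes\eta$ is an unramified twist of its $w$-conjugate. Since $w$ inverts $E$, which has odd order, the central character of $\pi\otimes\eta$ is trivial on $E$. This holds for at most one $\eta$. Hence in case (I) no setting has an active wall. In case (II) the same is true of the linear settings $\eta\neq1$.

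\begin{prop}\label{P:inert}
In a setting without active walls, $\det\cM\doteq1$, and $\mu^{-1}$ is the constant
\[
\mathbf v=\vol(N_t)\vol(N_t^-).
\]
\end{prop}
\begin{proof}
Here $Y$ is a scalar multiple of $Y'$. So Lemma \ref{L:rec} gives $J=\vol(N_t)\Phi_t^-\Phi_t^{-1}$. Hence $\cM=\vol(N_t)\Lambda_t\Lambda_t'^{-1}$ lies in $\mathrm{GL}_d(L)$. Symmetrically, the opposite operator is $\vol(N_t^-)\Phi_t(\Phi_t^-)^{-1}$.
\end{proof}

There is always such a setting, so $\mathbf v$ does not depend on $t$.

\subsection{The self-conjugate case}
Assume (II). We consider the cover and the linear setting $\eta=1$. The reflections in $\cN$ have their fixed points in a set $h_0+\frac12\Z$. For $h$ in this set, let $n_h\in\cN\cap G_h$ be a reflection. Put $h_1=h_0+d/2$.

The group $\cN$ is the amalgam over $K_M$ of the stabilizers of $h_0$ and $h_0+\frac12$. Each contains $K_M$ with index two, so $\rho$ extends to $\cN$. Exactly two unramified twists of $\pi$ are self-conjugate, namely those at $y=\pm1$. They are exchanged by changing the sign of one of the two extensions. So we may assume that $\tilde\rho$ is a representation of $\cN$.

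\begin{lm}\label{L:act}
Choose $\s=\s_{h_0}$ on $K_M$. Then the active walls of the cover are the points of $h_0+\frac n2\Z$. The splittings $\s_{h_0}$ and $\s_{h_1}$ define a splitting over the group generated by $K_M$, $n_{h_0}$ and $n_{h_1}$, and it extends the splitting $\s$ of $\cN_n$.
\end{lm}
\begin{proof}
Conjugation by $n_h$ acts on the $\fX$-torsor of splittings of $K_M$. It fixes $\s_h$ and inverts $\fX$. Since $g_*\in n_{h+1/2}n_hK_M$, we get $\eta_*=(\eta_{h+1/2}/\eta_h)^2$. So $\eta_{h_0+j/2}$ is trivial if and only if $n\mid j$. This is the first claim.

In particular $\s_{h_0}$ and $\s_{h_1}$ agree on $K_M$, and define a splitting $\s'$ of the amalgam. For $z\in A$, write $\s'(z^n)=\xi\tilde z^{\,n}$ with $\xi\in\mu_n$. Conjugation by $n_{h_0}$ inverts both $\s'(z^n)$ and $\tilde z^{\,n}$. So $\xi^2=1$, whence $\xi=1$. Thus $\s'$ satisfies \eqref{E:s}.
\end{proof}

In particular ${}^w\sigma\simeq\sigma$. In both settings, $h_0$ and $h_1$ are consecutive active walls. For $i=0,1$ define $\mathsf R_i:\cP_{2h_i-t}\to\cP_t$ by $\mathsf R_i[g,v]=[gn_{h_i}^{-1},\tilde\rho(n_{h_i})v]$. These maps commute with the $\Theta$. Take $h_0<t<h_1$, and put
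\[
T_i=\lambda_i\,\mathsf R_i\,\Theta_{2h_i-t|t},\qquad\lambda_i>0 .
\]

If $t$ is adjacent to $h_i$, then $T_i$ comes from the two-dimensional endomorphism algebra of $\mathrm{Ind}_{K_t}^{G_{h_i}}\rho_t$. There it is invertible and self-adjoint. It has trace zero, since it is supported off $K_t$. So we can choose $\lambda_i$ such that its eigenvalues are $u_i$ and $-u_i^{-1}$, with $u_i>0$. Moving $t$ across inactive walls only conjugates $T_i$, up to a positive scalar.

Through $\s_{h_i}$, the operator on the cover at $h_i$ is the linear operator at the same wall. Moreover $h_0+n/2$ is an integral translate of $h_0+1/2$. Hence \emph{$u_0$ and $u_1$ are the same in both settings}.

Put $c_i=u_i-u_i^{-1}=T_i-T_i^{-1}$, and
\[
\theta=T_0T_1,\qquad\theta'=T_0^{-1}T_1^{-1},\qquad X=T_0T_1-T_1T_0 .
\]
Let $\chi=(\chi_0,\chi_1)$ run over the four pairs with $\chi_i\in\{u_i,-u_i^{-1}\}$. The quadratic relations give
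\begin{equation}\label{E:X}
XT_i=-T_i^{-1}X,\qquad
X=\theta-\theta^{-1}-(c_0\theta^{-1}+c_1)T_0,\qquad
X^2=\theta^{-2}\prod_\chi(\theta-\chi_0\chi_1).
\end{equation}
In particular $X\theta'=\theta X$ and $X\theta=\theta'X$.

\begin{prop}\label{P:J}
We have $\theta=Y$ and $\theta'=Y'$. Moreover,
\[
J=\vol(N_t)\,\Phi_t^-(\theta-\theta^{-1})^{-1}X\,\Phi_t^{-1},\qquad
\mu^{-1}=\mathbf v\,\frac{\prod_\chi(y-\chi_0\chi_1)}{(y^2-1)^2}.
\]
\end{prop}
\begin{proof}
Moving the reflections to the left gives
\[
T_0T_1=\lambda_0\lambda_1\mathsf R_0\mathsf R_1\Theta_{t+d|t},\qquad T_1T_0=\lambda_0\lambda_1\mathsf R_1\mathsf R_0\Theta_{t-d|t}.
\]
Here $\mathsf R_0\mathsf R_1=\delta(g_*)^{d/2}S$. So $\theta=\kappa Y$ and $\theta'=\kappa^{-1}Y'$, where $\kappa=\lambda_0\lambda_1\delta(g_*)^{d/2}>0$.

Let $B$ be the proposed expression for $J$. It satisfies $By=\kappa^2yB$. The vector $T_0[1,v]$ is an average of vectors $[un_{h_0}^{-1},v']$ with $u\in N^-$. Since $n_{h_0}^{-1}\notin P^-N$, the function $\Phi_t^-T_0[1,v]$ vanishes at $1$. The second formula in \eqref{E:X} now gives $(B\varphi_v)(1)=[1,v]$. By Lemma \ref{L:rec}, $\kappa=1$ and $B=J$.

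Exchanging $P$ with $P^-$ and $h_0$ with $h_1$, the opposite operator is
\[
\vol(N_t^-)\,\Phi_t(\theta'-\theta'^{-1})^{-1}X(\Phi_t^-)^{-1}.
\]
The composite is $\mathbf vX^2/(\theta-\theta^{-1})^2$, which \eqref{E:X} evaluates.
\end{proof}

It follows that $(y-y^{-1})\cM=\vol(N_t)\Lambda_tX\Lambda_t'^{-1}$. This is an endomorphism of the free $L$-module $\cW_M$. Its cokernel is $\cW_t/X\cW_t$, with $y$ acting as $\theta$. By \eqref{E:X} the cokernel is finite dimensional, and $T_0$ and $T_1$ act on it as commuting semisimple operators. Therefore
\begin{equation}\label{E:div}
\det\cM\doteq\frac{\prod_\chi(y-\chi_0\chi_1)^{d_\chi}}{(y^2-1)^d},\qquad
d_\chi=\dim\frac{\cW_t}{(T_0-\chi_0)\cW_t+(T_1-\chi_1)\cW_t}.
\end{equation}

\begin{prop}\label{P:index}
There are integers $\iota_0$ and $\iota_1$, the same in both settings, such that
\[
d_\chi=\tfrac12\big(d+\operatorname{sgn}(\chi_0)\,\iota_0+\operatorname{sgn}(\chi_1)\,\iota_1\big).
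\]
\end{prop}
\begin{proof}
\emph{The action on the ends.} Let $j\ll0$. By \eqref{E:Phi} and Lemma \ref{L:ends}(ii), $\Theta_{2h_0-t|t}$ sends $b_j$ to a multiple of $b_j$. Then $\mathsf R_0$ sends it to a vector $[m,v]$ with $m\in m'g_*^{-j}K_M$, for a fixed $m'\in M$. The graded pieces of $\cW_M$ have dimension at most one. So the computation in Lemma \ref{L:ends}(i) shows that $T_0b_j\in\C^\times a_{l_0-j}$, for a fixed integer $l_0$. Since $\theta a_j=a_{j+d}$ for $j\gg0$, we also get $T_1a_j\in\C^\times b_{l_1-j}$ with $l_1=l_0-d$.

Thus for $j\geq R$, the plane $\langle a_j,b_{l_i-j}\rangle$ is stable under $T_i$. Both eigenvalues occur in it, and neither basis vector is an eigenvector. Let $\cW^{(i)}$ be the sum of these planes, and put $F_i=\cW_t/\cW^{(i)}$. Then $\cW^{(1)}\subset\cW^{(0)}$ and $\dim F_1=\dim F_0+d$.

\emph{The integers $\iota_i$.} Let $\iota_i$ be the multiplicity of $u_i$ on $F_i$ minus that of $-u_i^{-1}$. It does not depend on $R$. Crossing an inactive wall preserves the lines $\C a_j$ and $\C b_j$ far out in the ends. So $\iota_i$ may be computed with $t$ adjacent to $h_i$. By Lemma \ref{L:wall} and the shift $S$, it is then the same in both settings.

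\emph{The count.} Let $H_i=(T_i-\chi_i)\cW_t$, which is the other eigenspace of $T_i$. We have $H_0\cap H_1=0$, because $\theta$ has no eigenvector in a free $L$-module. The space $H_i\cap\cW^{(i)}$ has a basis of vectors $a_j+x_{i,j}b_{l_i-j}$ with $j\geq R$, where $x_{i,j}\neq0$.

Modulo these vectors for $i=0$, the space $\cW^{(0)}$ has the basis $b_{l_0-j}$, $j\geq R$. The vectors for $i=1$ then identify $b_{l_0-j}$ with a nonzero multiple of $b_{l_0-j-d}$. So the two families together span a subspace of codimension $d$ in $\cW^{(0)}$, that is, of codimension $\dim F_0+d$ in $\cW_t$. Finally,
\[
\dim H_i/(H_i\cap\cW^{(i)})=\tfrac12\big(\dim F_i-\operatorname{sgn}(\chi_i)\,\iota_i\big).
\]
Subtracting these two dimensions from $\dim F_0+d$ gives the formula.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}
The Whittaker dimension was computed in \S\ref{S:lcm}. By Propositions \ref{P:inert} and \ref{P:J}, $\mu$ is the same function $\mu(y)$ on the cover and in the linear setting $\eta=1$. The variable is $y=|\omega(g_*)|^{ns}$ in the first setting and $y=|\omega(g_*)|^s$ in the second. Hence $\mu(s,\sigma)=\mu(ns,\pi)$. Since $\prod_\chi\chi_0\chi_1=1$, the function $\mathbf v\mu(y)$ takes the value $1$ at $y=0$.

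We claim that
\[
\det\wt\cM(y)\doteq\cM_1(y)\,\big(\mathbf v\mu(y)\big)^{-(n-1)/2}.
\]
In case (I) both sides are monomials, by Proposition \ref{P:inert}. In case (II), Proposition \ref{P:index} shows that each $d_\chi$ on the cover exceeds the linear one by $(n-1)/2$. The claim then follows from \eqref{E:div} and Proposition \ref{P:J}.

Comparing lowest terms by Theorem \ref{T:lead}, we obtain
\[
\det\wt\cM(y)=\zeta\,\cM_1(y)\,\big(\mathbf v\mu(y)\big)^{-(n-1)/2}\prod_{\eta\neq1}\gamma_\eta,\qquad\zeta\in\mu_n .
\]
For $\eta\ne1$, the function $\cM_\eta$ is a monomial and $\mu(s,\pi\otimes\eta)=\mathbf v^{-1}$. So
\[
\gamma_\eta=C(0,\pi\otimes\eta)^{-1}=\mathbf v^{1/2}\varepsilon(\pi\otimes\eta)^{-1}.
\]
Putting $y=|\omega(g_*)|^{ns}$ gives \eqref{E:main}.

Now assume (II). Composing the intertwining operator for $w$ with itself gives $\pm\mu^{-1}$, the sign being the action of $w^2$. We have ${}^w\sigma\simeq\sigma$ and ${}^w(\pi\otimes\eta)\simeq\pi\otimes\eta^{-1}$. Therefore
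\[
\det\cT(s,\sigma)\det\cT(-s,\sigma)=\pm\mu(s,\sigma)^{-n},\qquad C(s,\pi)C(-s,\pi)=\pm\mu(s,\pi),
\]
and $\varepsilon(\pi\otimes\eta)\varepsilon(\pi\otimes\eta^{-1})=\pm1$. So the product in \eqref{E:main} is a sign. Multiplying \eqref{E:main} at $s$ and at $-s$ gives $\zeta^2=\pm1$. As $\zeta^n=1$ with $n$ odd, $\zeta=1$. \qed

\subsection{Proof of Corollary \ref{C:red}}
For $s>0$ the operator $J$ and its opposite are holomorphic and nonzero. The image of $J$ is the Langlands quotient \cite{BJ}. So the induced representation is reducible if and only if $\mu^{-1}$ vanishes at $s$. The first claim thus follows from $\mu(s,\sigma)=\mu(ns,\pi)$.

By \cite[Theorem 8.1]{Sh90}, $\mathrm{Ind}_P^G\pi_s$ is reducible for at most one $s>0$. That point is $1/2$ or $1$, and the Langlands quotient there is not generic. If it exists we are in case (II), by Proposition \ref{P:inert}. Let $y_0\in(0,1)$ be the corresponding value of $y$. There is a unique $\chi$ with $\chi_0\chi_1=y_0$.

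The Whittaker dimension of $\ker J$ is the corank of $\cM(y_0)$. By the description of the cokernel preceding \eqref{E:div}, this corank is $d_\chi$. In the linear setting it equals $1$. By Proposition \ref{P:index} it equals $(n+1)/2$ on the cover. The Langlands quotient therefore has Whittaker dimension $(n-1)/2$. \qed

\end{document}
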